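# Joint-sparse recovery with arbitrary measurement matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polynomial-time guarantees for recovering an $n\times r$ matrix with $s$ nonzero rows have required either a well-behaved measurement matrix or about $s$ measurement vectors. We show that neither is needed when the nonzero rows are Gaussian, or have entries of comparable size with random signs. For every measurement matrix, every support and every choice of row norms, $O(\log^2 s\,\log n)$ measurement vectors allow a polynomial-time algorithm to fit the data to the noise level using $(1+\varepsilon)s$ rows, for any fixed $\varepsilon>0$. There are two consequences. First, noiseless recovery is exact once the spark of the matrix is within a factor $1+\varepsilon$ of what identifiability requires. Second, under Gaussian noise the prediction error has the order achieved by an oracle that knows the support. The number of measurement vectors does not depend on coherence, conditioning, dynamic range or signal-to-noise ratio.

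## 1 Introduction

The basic task of compressed sensing is to find an $s$-sparse vector $x_0$ from $b=Ax_0$, where $A$ is an $m\times n$ matrix. Whether all such vectors are determined by their measurements depends only on $\mathrm{Spark}(A)$, the smallest number of linearly dependent columns [8]. Computing $x_0$ is much harder. The problem is NP-hard [26], and the usual guarantees for $\ell_1$ minimization and greedy methods ask that small sets of columns be close to orthogonal. In source localization, imaging and regression the matrix cannot be chosen, and it often has no such property.

In the multiple-measurement-vector (MMV) problem we observe
$$
B=AX_0+E, \tag{1.1}
$$
where the $n\times r$ matrix $X_0$ has $s$ nonzero rows and $E$ is noise. The main question is how much the additional vectors help an efficient algorithm. Van den Berg and Friedlander [2] prove that they do not improve uniform recovery by any sum of row norms. For random coefficients they observe large gains, both for $\ell_{1,2}$ minimization and for the ReMBo algorithm of Mishali and Eldar [25], which applies $\ell_1$ minimization to random combinations $Bw$. These gains still depend on the geometry of $A$. The MUSIC algorithm [11, 6] needs only a condition on the spark, but it requires $r\ge s$.

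In this paper we show that, for random coefficients, polylogarithmically many vectors remove the need for any geometric condition. Let $A$, the support and the row norms be arbitrary. Suppose that the rows have independent uniformly random directions, and that
$$
r\ \ge\ C\varepsilon^{-4}\log^2(2s/\varepsilon)\,\log n .
$$
We give a polynomial-time algorithm that returns a matrix $X^*$ with at most $k=\lceil(1+\varepsilon)s\rceil$ nonzero rows. With high probability it has the following properties.

- For any noise independent of $X_0$, we have $\|A(X^*-X_0)\|_F\le C\varepsilon^{-1}\|E\|_F$, up to an arbitrarily small additive tolerance.
- If $E=0$ and $\mathrm{Spark}(A)>k+1$, then $X^*=X_0$. Thus $m=k+1$ measurements suffice for *every* matrix in general position.
- If $E$ has i.i.d. $N(0,\sigma^2)$ entries, then $\|A(X^*-X_0)\|_F^2\le C\varepsilon^{-2}\sigma^2sr$.

These statements follow from Theorems 5.2 and 5.3, which assume only that no row of $X_0$ can be predicted from the rest of the data. The theorems also cover the random-sign model used in [2]. Like ReMBo, the algorithm works with random combinations $Bw$. Unlike ReMBo, it carries what it learns from one trial to the next.

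Section 2 reviews earlier results and the sources of our techniques. Section 3 constructs a preconditioner from a set of column weights. Section 4 describes the algorithm and analyzes one iteration, and Section 5 proves the recovery guarantees.

**Notation.** The columns $a_j$ of $A$ have unit norm, which is only a normalization. The row support $\mathcal I$ of $X_0$ is fixed and has size $s\ge1$. We write the $i$th row of $X_0$ as a column vector $x_i\in\mathbb R^r$, and put
$$
B_i=B-a_ix_i^T .
$$
The norm $\|\cdot\|$ is the Euclidean or Frobenius norm, with inner product $\langle\cdot,\cdot\rangle$. For an index set $\mathcal J$, the matrix $P_{\mathcal J}$ is the orthogonal projection onto the range of the column submatrix $A_{\mathcal J}$. Given the target sparsity $k$, we measure the noise by
$$
\nu=\max_{\mathcal J}\frac{\|P_{\mathcal J}E\|}{\sqrt{1+|\mathcal J|/k}}\ \le\ \|E\| . \tag{1.2}
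$$
The letter $C$ denotes universal constants. Running times count exact arithmetic operations, square roots, comparisons, and draws of uniform or normal variables.

## 2 Existing results for joint-sparse recovery

### 2.1 Conditions on the matrix

The closest result for our signal model is due to Eldar and Rauhut [10]. For Gaussian or spherical rows with arbitrary scales, they show that $\ell_{1,2}$ minimization succeeds with $r=O_\alpha(\log n)$, provided that $\|A_{\mathcal I}^\dagger a_j\|\le\alpha<1$ for all $j\notin\mathcal I$. Gribonval et al. [15] analyze greedy methods, and Obozinski et al. [27] the group lasso, under other incoherence conditions.

When $X_0$ has rank $s$, MUSIC succeeds as soon as $\mathrm{Spark}(A)>s+1$ [11, 6]. For rank $r<s$, the extension that assumes only a spark condition searches over $\binom n{s-r}$ sets [6]. The polynomial-time extensions assume restricted isometry properties or a random matrix [22, 3, 20]. The bounds of Khanna and Murthy [19] for sparse Bayesian learning depend on conditioning parameters of $A$ and on the range of the row variances.

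### 2.2 Arbitrary matrices

With worst-case coefficients the known results are negative. Foster et al. [13] show that, unless NP has randomized quasi-polynomial algorithms, one cannot efficiently fit $b=Ax_0$ even approximately using $s\,2^{\log^{1-\beta}n}$ columns, for any fixed $\beta>0$. Zhang et al. [30] and Lin et al. [23] give conditional lower bounds in terms of the conditioning of $A$.

For a single vector, Chandrasekaran et al. [4] handle arbitrary matrices when the *support* is uniformly random, with a polynomial loss in the prediction error. Kelner et al. [18] construct preconditioners for correlations of a special form. Lattice methods [14] exploit arithmetic structure and tolerate only very small noise. We know of no earlier polynomial-time guarantee that reaches sparsity $O(s)$ for every matrix and every support when $r$ is much smaller than $s$.

### 2.3 Related techniques

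Our algorithm draws on several known ideas. The matrix $I+A\,\mathrm{diag}(\gamma)A^T$ is the covariance model of sparse Bayesian learning [29]. Choosing $\gamma$ to prescribe leverage scores is a regularized form of Forster's transformation [12], which Hardt and Moitra [16] use for robust subspace recovery. Our procedure for computing it resembles the reweighting argument of Cohen et al. [5]. The multiplicative update is in the spirit of Winnow [24]. Adding noise so that a sample can be reused, and proving validity through a bound on a likelihood ratio, comes from adaptive data analysis [9]. Our contribution is to show that the information revealed about a row is paid for by the growth of that row's weight, which is bounded regardless of the conditioning of $A$.

## 3 Soft projections

For a nonnegative vector $\gamma\in\mathbb R^n$, define
$$
Q=\big(I+A\,\mathrm{diag}(\gamma)A^T\big)^{-1}=W^TW,\qquad 
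u_j=\frac{Wa_j}{\|Wa_j\|},\qquad \pi_j=\gamma_j\|Wa_j\|^2,
$$
where $W$ is the Cholesky factor of $Q$. The matrix $W$ damps the columns with large $\gamma_j$, and $\pi_j$ is the *leverage* of column $j$. Because $\sum_j\pi_ju_ju_j^T=W(Q^{-1}-I)W^T$, we have
$$
\sum_j\pi_ju_ju_j^T=I-WW^T\preceq I,\qquad \sum_j\pi_j=\mathrm{trace}(I-Q). \tag{3.1}
$$
This identity holds for every $A$, and it takes the place of incoherence in our analysis.

### 3.1 Prescribing the leverage

**Lemma 3.1.** *Let $c\in\mathbb R^n$ be positive, $0<\eta<1$, and $\bar\gamma\ge\max_jc_j$. There is a deterministic procedure that returns $\gamma\in[0,\bar\gamma]^n$ such that, with $\mathcal F=\{j\mid\gamma_j<\bar\gamma\}$,*
$$
\pi_j\le c_j\ \text{ for all } j,\qquad 
c_j\le(1+\eta)\pi_j<1+\eta\ \text{ for } j\in\mathcal F,\qquad 
\|Wa_j\|^2<1/\bar\gamma\ \text{ for } j\notin\mathcal F .
$$
*It updates each $\gamma_j$ at most $2+\log(\bar\gamma/c_j)/\log(1+\eta)$ times.*

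*Proof.* Fix all weights except $\gamma_j$, and let $q\in(0,1]$ be the value of $a_j^TQa_j$ at $\gamma_j=0$. The Sherman–Morrison formula gives $\pi_j=\gamma_jq/(1+\gamma_jq)$. Hence $\pi_j<1$ and $\pi_j\le\gamma_j$. As $\gamma_j$ grows, $\pi_j$ increases and $\pi_j/\gamma_j$ decreases. The other leverages do not increase, because $Q$ decreases.

Start from $\gamma=0$. As long as some index has $\gamma_j<\bar\gamma$ and $(1+\eta)\pi_j<c_j$, take the first such index and raise $\gamma_j$ until $\pi_j=c_j$ or $\gamma_j=\bar\gamma$. This preserves $\pi\le c$, so all three properties hold at termination. An update that does not reach $\bar\gamma$ leaves $\gamma_j\ge c_j$. Unless it is the first update of $j$, it also multiplies $\gamma_j$ by more than $1+\eta$. This gives the count. ∎

### 3.2 From weights to supports

The matrix $Q$ is an average of true projections. Draw a random index set $\mathcal J$ with
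$$
\mathbb P(\mathcal J)\ \propto\ D(\mathcal J):=\det(A_{\mathcal J}^TA_{\mathcal J})\prod_{j\in\mathcal J}\gamma_j, \tag{3.2}
$$
where $D(\emptyset)=1$. This is a determinantal distribution. It can be sampled one index at a time in polynomial time, since its conditional probabilities are ratios of determinants [21]. The next lemma is known (see [7]), and we include the short argument.

**Lemma 3.2.** *We have $\mathbb E(I-P_{\mathcal J})=Q$ and $\mathbb E|\mathcal J|=\sum_j\pi_j$. If $\sum_j\pi_j\le k$ for an integer $k$, then $\mathbb P(|\mathcal J|\le k)\ge1/2$.*

*Proof.* Expansion in principal minors gives
$$
\sum_{\mathcal J}t^{|\mathcal J|}D(\mathcal J)=\det\big(I+tA\,\mathrm{diag}(\gamma)A^T\big).
$$
Apply this with $t=1$ after appending a column $v$ of weight one:
$$
\det(Q^{-1})(1+v^TQv)=\det(Q^{-1}+vv^T)=\sum_{\mathcal J}D(\mathcal J)\big(1+\|(I-P_{\mathcal J})v\|^2\big).
$$
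This proves the first identity. The generating function factors over the eigenvalues of $A\,\mathrm{diag}(\gamma)A^T$, so $|\mathcal J|$ is distributed as a sum of independent Bernoulli variables with total mean $\mathrm{trace}(I-Q)$. Such a sum has a median equal to the floor or the ceiling of its mean [17]. ∎

For an $m\times r$ matrix $Z$, define the seminorm
$$
N(Z)=\max\Big\{\Big(\sum_j\pi_j\|Z^TW^Tu_j\|^2\Big)^{1/2},\ \max_j\|Z^TW^Tu_j\|\Big\}.
$$
By (3.1), $N(Z)\le\|WZ\|$. The following bounds are deterministic, so they remain valid when $\gamma$ depends on the noise.

**Lemma 3.3.** *Suppose that $\sum_j\pi_j\le k$. If the columns of $Z$ lie in the range of $A_{\mathcal S}$ with $|\mathcal S|\le k$, then $|\langle WE,WZ\rangle|\le2\nu\|WZ\|$. Moreover, $N(E)\le2\nu$.*

*Proof.* Take expectations over (3.2). By Lemma 3.2, the Cauchy–Schwarz inequality and (1.2),
$$
|\langle WE,WZ\rangle|=\big|\mathbb E\langle P_{\mathcal J\cup\mathcal S}E,(I-P_{\mathcal J})Z\rangle\big|
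\le\big(\mathbb E\|P_{\mathcal J\cup\mathcal S}E\|^2\big)^{1/2}\|WZ\|\le\sqrt3\,\nu\|WZ\| .
$$
Taking $Z=a_jv^T$ for unit vectors $v$ gives $\|E^TW^Tu_j\|\le\sqrt3\,\nu$. Finally, (3.1) gives
$$
\sum_j\pi_j\|E^TW^Tu_j\|^2=\langle E,(Q-Q^2)E\rangle\le\langle E,(I-Q)E\rangle=\mathbb E\|P_{\mathcal J}E\|^2\le2\nu^2. \qquad∎
$$

## 4 Boosted leverage

The algorithm spreads a total weight $k$ over the columns and turns these weights into leverages. It then increases the weights of the columns that correlate with a random combination of the preconditioned observations.

Its inputs are $A$, $B$, an integer $k\le n$, numbers $\varepsilon,\delta\in(0,1)$, and an integer precision $p\ge1$. Set
$$
\eta=\frac{\varepsilon}{20},\quad L=\log\frac{16n}{\delta},\quad H=\log\frac{k}{\eta^2},\quad K=\frac{2H}{\eta},\quad T=\Big\lceil\frac{kL}{\eta^3}\Big\rceil,\quad\bar\gamma=4^pk^2 .
$$

> Set $c_j\leftarrow k/n$ for all $j$. For $t=0,\dots,T-1$:
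>
> 1. Compute $\gamma$ from $c$ by Lemma 3.1, along with $W$, $u_j$, $\pi_j$ and $\mathcal F$.
> 2. Draw $\lceil4L\rceil$ sets from (3.2), and store those of size at most $k$.
> 3. Set $\lambda\leftarrow N(B)$, and leave the loop if $\lambda=0$. Independently draw an exponential variable $\tau$ of mean $\lambda^2/\eta$ and standard normal vectors $w\in\mathbb R^r$ and $z\in\mathbb R^m$. Set $y\leftarrow WBw+\sqrt{\tau/K}\,z$.
> 4. Set $\mathcal U\leftarrow\{j\in\mathcal F\mid(u_j^Ty)^2\ge\tau\}$.
> 5. Multiply $c_j$ by $1+\eta$ for $j\in\mathcal U$, and rescale $c$ so that $\sum_jc_j=k$.
>
> Let $\mathcal J^*$ be the earliest stored set that minimizes $\|(I-P_{\mathcal J})B\|$, or the empty set if none was stored. Return a least-squares solution $X^*$ supported on $\mathcal J^*$.

**Figure 1.** The boosted-leverage algorithm.

A weight can increase only when it is below $1+\eta$, and one iteration divides it by at most $1+\eta$. Therefore
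$$
(k/n)(1+\eta)^{-T}\le c_j\le2 \tag{4.1}
$$
throughout. By Lemma 3.1, the running time is polynomial in $m$, $n$, $r$, $p$, $1/\varepsilon$ and $\log(1/\delta)$.

For the analysis, fix numbers $d_i>0$ and $\rho\in(0,1]$ such that
$$
\|x_i\|\le d_i\ \text{ for } i\in\mathcal I,\qquad k\ge(1+\varepsilon)s/\rho, \tag{4.2}
$$
and let $\zeta=2^{-p}\max_id_i$. The algorithm does not need to know these quantities. In this section $X_0$ and $E$ are fixed, and $\mathbb E_t$ denotes expectation over iteration $t$ given the earlier iterations. We omit the iteration index from the other variables.

### 4.1 Scores on the support

Put $h_j=B^TW^Tu_j$. The *score* of column $j$ is $\sigma_j=\|h_j\|^2/\lambda^2$ if $j\in\mathcal F$, and $\sigma_j=0$ otherwise. By Lemma 3.1 and the definition of $N$,
$$
0\le\sigma_j\le1,\qquad\sum_jc_j\sigma_j\le1+\eta. \tag{4.3}
$$
The weighted average of the scores is thus at most about $1/k$. We will show that their average over $\mathcal I$ is larger. Define
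$$
\Delta=\|WAX_0\|,\qquad\alpha_i=d_i\|Wa_i\|,\qquad\omega_i=\alpha_i^2/\lambda^2 .
$$
Call an iteration *accurate* if $\Delta\le2(\nu+\zeta)/\eta$, and call a row $i\in\mathcal I$ *hidden* if $\|h_i\|<\rho\alpha_i$. A row is hidden when the rest of the data nearly cancels its contribution to $h_i$. Let $t^*$ be the first iteration that is accurate or has a hidden row, with $t^*=T$ if there is none. Before $t^*$ we have $h_i\ne0$ for $i\in\mathcal I$, and hence $\lambda>0$.

**Lemma 4.1.** *At every iteration $t<t^*$,*
$$
\sum_{i\in\mathcal I}\sigma_i\ge(1-3\eta)\rho,\qquad\text{and}\qquad\omega_i\le\frac{\sigma_i}{\rho^2}+\frac1k\quad\text{for } i\in\mathcal I .
$$

*Proof.* The iteration is not accurate, so Lemma 3.3 gives $\lambda\le\Delta+2\nu\le(1+\eta)\Delta$. The same lemma gives
$$
\Delta^2-2\nu\Delta\le\langle WB,WAX_0\rangle=\sum_{i\in\mathcal I}\|Wa_i\|\,x_i^Th_i\le\sum_{i\in\mathcal I}\alpha_i\|h_i\| .
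$$
For $i\in\mathcal F$ we use $\alpha_i\le\|h_i\|/\rho$, which holds because no row is hidden. For $i\notin\mathcal F$ we have $\alpha_i\le\zeta/k$ and $\|h_i\|\le\lambda\le2\Delta$, so these terms sum to at most $2\zeta\Delta$. It follows that
$$
\lambda^2\sum_{i\in\mathcal I}\sigma_i\ \ge\ \rho\big(\Delta^2-2(\nu+\zeta)\Delta\big)\ \ge\ \rho(1-\eta)\Delta^2 . \tag{4.4}
$$
The first claim follows from $(1-\eta)/(1+\eta)^2\ge1-3\eta$.

For $i\in\mathcal F$ we have $\omega_i\le\sigma_i/\rho^2$. Since $\sum_{i\in\mathcal I}\sigma_i\le s\le\rho k$, inequality (4.4) also gives $\lambda^2\ge(1-\eta)\Delta^2/k\ge\zeta^2/k$. Hence $\omega_i\le1/k$ for $i\notin\mathcal F$. ∎

### 4.2 The effect of one boost

For a nonempty index set $\mathcal S$, let $\Psi_{\mathcal S}(c)=\prod_{j\in\mathcal S}c_j^{-1/|\mathcal S|}$, and let $\bar\sigma_{\mathcal S}$ be the average score on $\mathcal S$. Initially $\Psi_{\mathcal S}=n/k$, and by (4.1) it never falls below $1/2$.

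**Lemma 4.2.** *At every iteration $t<t^*$, the updated weights $c^+$ satisfy*
$$
\mathbb E_t\,\Psi_{\mathcal S}(c^+)\le\Psi_{\mathcal S}(c)\,\exp\Big(-\eta^2(1-3\eta)\bar\sigma_{\mathcal S}+\frac{\eta^2(1+4\eta)}k\Big).
$$

*Proof.* Write $\tau=\lambda^2\xi/\eta$, where $\xi$ is exponential with mean one. For $j\in\mathcal F$ and given $\tau$, the variable $u_j^Ty$ is centered normal with variance $\lambda^2\sigma_j+\tau/K$. Thus
$$
\mathbb P(j\in\mathcal U)=\mathbb P\big(g^2(\eta\sigma_j+\xi/K)\ge\xi\big),
$$
where $g$ is standard normal and independent of $\xi$. Dropping the term $\xi/K$ gives
$$
\mathbb P(j\in\mathcal U)\ge1-(1+2\eta\sigma_j)^{-1/2}\ge\eta(1-2\eta)\sigma_j. \tag{4.5}
$$
This bound also holds for $j\notin\mathcal F$, where $\sigma_j=0$.

In the other direction, the event requires either $g^2>\eta K=2H$ or $(1-\eta)\xi\le\eta\sigma_jg^2$. These have probabilities at most $e^{-H}=\eta^2/k$ and $\eta\sigma_j/(1-\eta)$. By (4.3),
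$$
\mathbb E_t\sum_{j\in\mathcal U}c_j\le\eta^2+\frac{\eta(1+\eta)}{1-\eta}\le\eta(1+4\eta). \tag{4.6}
$$

Let $f=|\mathcal U\cap\mathcal S|/|\mathcal S|\in[0,1]$. By the convexity of $f\mapsto(1+\eta)^{-f}$,
$$
\frac{\Psi_{\mathcal S}(c^+)}{\Psi_{\mathcal S}(c)}=(1+\eta)^{-f}\Big(1+\frac\eta k\sum_{j\in\mathcal U}c_j\Big)\le1-\frac{\eta f}{1+\eta}+\frac\eta k\sum_{j\in\mathcal U}c_j .
$$
Take expectations, and apply (4.5), (4.6) and $(1-2\eta)/(1+\eta)\ge1-3\eta$. ∎

### 4.3 Information revealed about one row

Lemmas 4.1 and 4.2 show that the support gains weight until time $t^*$. It remains to exclude hidden rows. For a fixed $W$, a random row is very unlikely to be hidden. However, $W$ is computed from $B$, and there are far too many iterations to use fresh observations in each. The random threshold and the added noise in step 3 limit this dependence.

Call $(\tau,w,y)$ the *record* of an iteration. At iteration $t$, the quantities $c$, $W$, $u_j$, $\mathcal F$ and the seminorm $N$ are determined by the first $t$ records, with no further reference to $B$.

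For each $i\in\mathcal I$ we define a *reference process*. It uses the same update rules as the algorithm, but draws each record as follows:

- $\tau$ is exponential with mean $\mu^2/\eta$, where $\mu=N(B_i)+\alpha_i>0$;
- $w$ is an independent standard normal vector;
- given $\tau$ and $w$, the vector $y$ is normal with mean $WB_iw$ and covariance $(\tau/K)I+\alpha_i^2u_iu_i^T$.

This process sees the data only through $B_i$. Let $\Lambda_{i,t}$ be the ratio of the true conditional density of record $t$ to its reference density, evaluated at the record that the algorithm produces.

**Lemma 4.3.** *At every iteration $t<t^*$, we have $\mathbb E_t\,\Lambda_{i,t}^{1/4}\le\exp(H^2\omega_i+1/k)$.*

*Proof.* Write $\Lambda_{i,t}=\Lambda'\Lambda''$, where $\Lambda'$ is the density ratio for $\tau$, and $\Lambda''$ is the ratio for $y$ given $(\tau,w)$.

Since $N(a_ix_i^T)\le\alpha_i$, we have $\lambda\le\mu\le\lambda+2\alpha_i$. Let $q=\mu^2/\lambda^2\ge1$. Integrating the exponential densities gives
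$$
\mathbb E_t\Lambda'=\frac{q^2}{2q-1}\le1+\frac{(q-1)^2}{q}\le1+4(\sqrt q-1)^2\le1+16\omega_i. \tag{4.7}
$$

The two laws of $y-WB_iw$ differ only in the coordinate along $u_i$. Let $v=\tau/K$ and $a=\|Wa_i\|\,x_i^Tw$. This coordinate is normal with mean $a$ and variance $v$ under the true law. It is centered normal with variance $v+\alpha_i^2$ under the reference law. A Gaussian integral gives
$$
\mathbb E_t[\Lambda''\mid\tau,w]=\frac{v+\alpha_i^2}{\sqrt{v(v+2\alpha_i^2)}}\,\exp\Big(\frac{a^2}{v+2\alpha_i^2}\Big).
$$
The variable $a$ is centered normal with variance at most $\alpha_i^2$, so the exponential factor has mean at most $\sqrt{(v+2\alpha_i^2)/v}$. Therefore
$$
\mathbb E_t[\Lambda''\mid\tau]\le1+\alpha_i^2/v=1+\beta/\xi,\qquad\text{where }\beta=2H\omega_i\text{ and }\xi=\eta\tau/\lambda^2 .
$$
Apply Jensen's inequality, and split the range of $\xi$ at $1/k$:
$$
\begin{aligned}
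\mathbb E_t\sqrt{\Lambda''}&\le1+\int_0^{1/k}\sqrt{\beta/x}\,dx+\int_{1/k}^\infty\frac{\beta}{2x}e^{-x}\,dx\\
&\le1+2\sqrt{\beta/k}+\frac\beta2(1+\log k)\ \le\ 1+\frac1k+H^2\omega_i .
\end{aligned} \tag{4.8}
$$
The last step uses $2\sqrt{\beta/k}\le\beta+1/k$ and $3+\log k\le H$.

By the Cauchy–Schwarz and Jensen inequalities,
$$
\mathbb E_t\Lambda_{i,t}^{1/4}\le(\mathbb E_t\Lambda')^{1/4}\big(\mathbb E_t\sqrt{\Lambda''}\big)^{1/2}.
$$
The result now follows from (4.7), (4.8) and $H^2\ge8$. ∎

## 5 Recovery using boosted leverage

We now let $X_0$ and $E$ be random. We say that $X_0$ is **$(\rho,R)$-diffuse**, with fixed scales $d_i>0$, if for each $i\in\mathcal I$, almost surely,
$$
\|x_i\|\le d_i\qquad\text{and}\qquad\sup_{v\in\mathbb R^r}\ \mathbb P\big(\|x_i-v\|<\rho d_i\ \big|\ B_i\big)\le e^{-R}. \tag{5.1}
$$
It is enough to verify this conditionally on $E$ and the other rows, and that condition does not involve $A$.

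Define
$$
R_0=\frac{60H^2L}{\rho^2\eta^3}\ \le\ \frac{C}{\rho^2\varepsilon^3}\log^2\frac{2k}\varepsilon\,\log\frac{2n}\delta .
$$
We have $T\le2kL/\eta^3$, and hence $sT\lceil4L\rceil\le e^{2H+2L}$. Since $R_0\ge2H+3L$,
$$
sT\lceil4L\rceil\,e^{-R_0}\le e^{-L}\le\delta/16. \tag{5.2}
$$

The next lemma shows that the rows remain unpredictable while the algorithm runs. The reason is that a row can influence the records only to the extent that it gains weight, and its weight is bounded.

**Lemma 5.1.** *Suppose that (4.2) holds and that $X_0$ is $(\rho,R)$-diffuse with $R\ge2R_0$. There is an event $\mathcal G$ of probability at least $1-\delta/4$ with the following property. Let $i\in\mathcal I$ and $t<T$. Let $v\in\mathbb R^r$ be any function of $B_i$, the first $t$ records, and the sets drawn in step 2 of iteration $t$. Then*
$$
\mathbb P\big(\mathcal G,\ t\le t^*,\ \|x_i-v\|<\rho d_i\big)\le e^{-R_0}.
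$$

*Proof.* Condition on $X_0$ and $E$. We use the maximal inequality: a nonnegative supermartingale that starts at one ever exceeds $x$ with probability at most $1/x$.

By Lemma 4.2 with $\mathcal S=\{i\}$, the process
$$
\frac{k}{n\,c_i(t)}\exp\sum_{t'<t}\Big(\frac{\eta^2\sigma_i(t')}2-\frac{2\eta^2}k\Big),
$$
stopped at $t^*$, is such a supermartingale. It stays below $8k/\delta$ except with probability $\delta/(8k)$. Because $c_i\le2$, the sum in the exponent is then at most $L$, and so
$$
\sum_{t<t^*}\sigma_i(t)\le\frac{4T}k+\frac{2L}{\eta^2}\le\frac{10L}{\eta^3}.
$$
Lemma 4.1 converts this into
$$
\sum_{t<t^*}\omega_i(t)\le\frac{12L}{\rho^2\eta^3}. \tag{5.3}
$$

By Lemma 4.3, the process $\prod_{t'<t}\Lambda_{i,t'}^{1/4}\exp(-H^2\omega_i(t')-1/k)$, stopped at $t^*$, is also a supermartingale. It stays below $e^L$ except with probability $\delta/(16n)$. Together with (5.3), this gives
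$$
\log\prod_{t'<t}\Lambda_{i,t'}\le4\Big(\frac{12H^2L}{\rho^2\eta^3}+\frac Tk+L\Big)\le R_0\qquad\text{for all } t\le t^*. \tag{5.4}
$$
Let $\mathcal G$ be the event that (5.4) holds for every $i\in\mathcal I$. A union bound gives $\mathbb P(\mathcal G)\ge1-\delta/4$.

Now fix $i$ and $t$. Consider the sequences of $t$ records for which $t\le t^*$ and $\prod_{t'<t}\Lambda_{i,t'}\le e^{R_0}$. On this set, the true density is at most $e^{R_0}$ times the reference density. Given the records, the sets in step 2 have the same law in both processes. Consequently,
$$
\mathbb P\big(\mathcal G,\ t\le t^*,\ \|x_i-v\|<\rho d_i\ \big|\ X_0,E\big)\le e^{R_0}\,\mathbb P^{\rm ref}_{B_i}\big(\|x_i-v\|<\rho d_i\big).
$$
On the right, the law of $v$ depends on the data only through $B_i$. Average over $x_i$ given $B_i$. By Fubini's theorem and (5.1), the result is at most $e^{R_0-R}\le e^{-R_0}$. ∎

### 5.1 Stable recovery

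**Theorem 5.2.** *Let $A$ be any matrix with unit-norm columns, and let $\mathcal I$ be any support of size $s$. Suppose that $(1+\varepsilon)s/\rho\le k\le n$, and that $X_0$ is $(\rho,R)$-diffuse with $R\ge2R_0$. Then the algorithm in Figure 1 returns a matrix $X^*$ with at most $k$ nonzero rows, and with probability at least $1-\delta$,*
$$
\|A(X^*-X_0)\|\le\frac{86}{\varepsilon}\Big(\nu+2^{-p}\max_id_i\Big).
$$

*Proof.* We first show that $t^*<T$. Before $t^*$, Lemma 4.1 and (4.2) give $\bar\sigma_{\mathcal I}\ge(1-3\eta)(1+20\eta)/k$. Since $\eta\le1/20$, we have $(1-3\eta)^2(1+20\eta)\ge1+8\eta$. By Lemma 4.2, the process $\Psi_{\mathcal I}(c(t))\,e^{4\eta^3t/k}$, stopped at $t^*$, is therefore a supermartingale. As $\Psi_{\mathcal I}\ge1/2$,
$$
\mathbb P(t^*=T)\le\frac{2n}k\,e^{-4L}\le\frac\delta8 .
$$

Next, write
$$
h_i=\|Wa_i\|(x_i-v),\qquad v=-\frac{B_i^TW^Tu_i}{\|Wa_i\|}.
$$
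Row $i$ is hidden exactly when $\|x_i-v\|<\rho d_i$, and $v$ is a function of $B_i$ and the earlier records. Apply Lemma 5.1 to each pair $(i,t)$. By (5.2), the probability that $\mathcal G$ holds and some row is hidden at an iteration $t\le t^*$ is at most $\delta/16$. Thus, with probability at least $1-\delta/2$,
$$
\mathcal G\text{ holds},\quad t^*<T,\quad\text{and iteration }t^*\text{ is accurate and has no hidden row.} \tag{5.5}
$$

The event (5.5) is determined before step 2 of iteration $t^*$. By Lemma 3.2, each set $\mathcal J$ drawn in that step satisfies $\mathbb E\|(I-P_{\mathcal J})AX_0\|^2=\Delta^2$, and has size at most $k$ with probability at least $1/2$. By Markov's inequality, the two conditions
$$
|\mathcal J|\le k,\qquad\|(I-P_{\mathcal J})AX_0\|\le2\Delta
$$
hold together with probability at least $1/4$. Such a set is therefore stored, except with probability $(3/4)^{4L}\le\delta/16$.

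For this set let $G=P_{\mathcal J}B-AX_0$, so that $\|G\|\le2\Delta+2\nu$. Let $G^*=A(X^*-X_0)$. The choice of $\mathcal J^*$ gives $\|E-G^*\|\le\|E-G\|$. The columns of $G$ and $G^*$ lie in the range of $A_{\mathcal S}$, where $\mathcal S=\mathcal I\cup\mathcal J\cup\mathcal J^*$ has size at most $3k$. Hence $\|P_{\mathcal S}E-G^*\|\le\|P_{\mathcal S}E-G\|$, and
$$
\|G^*\|\le\|G\|+2\|P_{\mathcal S}E\|\le2\Delta+6\nu\le\frac{86}\varepsilon(\nu+\zeta). \qquad∎
$$

The precision $p$ affects only the running time. It does not enter the condition on $R$.

### 5.2 Exact recovery

Let $\kappa$ be the smallest distance from a column $a_i$, $i\in\mathcal I$, to the span of at most $k$ other columns. It is positive whenever $\mathrm{Spark}(A)>k+1$.

**Theorem 5.3.** *In the setting of Theorem 5.2, suppose that $E=0$, that $\mathrm{Spark}(A)>k+1$, and that*
$$
2^p\ \ge\ \frac{80\sqrt s}{\rho\,\varepsilon\,\kappa}\cdot\frac{\max_id_i}{\min_id_i}.
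$$
*Then $X^*=X_0$ with probability at least $1-\delta$.*

*Proof.* Assume (5.5). At iteration $t^*$, each $i\in\mathcal I$ satisfies
$$
\rho d_i\|Wa_i\|\le\|h_i\|\le\|WB\|=\Delta\le40\zeta/\varepsilon .
$$
By the choice of $p$, this gives $\|Wa_i\|^2\le\kappa^2/(4s)$. Lemma 3.2 then shows that a set $\mathcal J$ drawn at this iteration satisfies
$$
\mathbb E\sum_{i\in\mathcal I}\|(I-P_{\mathcal J})a_i\|^2\le\kappa^2/4 .
$$
The sum is at least $\kappa^2$ if $|\mathcal J|\le k$ and $\mathcal I\not\subseteq\mathcal J$, so that event has probability at most $1/4$. Each draw therefore has size at most $k$ and contains $\mathcal I$ with probability at least $1/4$. Except with probability $\delta/16$, such a set is stored. In that case $\mathcal J^*$ has zero residual and was drawn no later than iteration $t^*$.

Now suppose that a stored set $\mathcal J$ has zero residual but omits some $i\in\mathcal I$. The vector $q=(I-P_{\mathcal J})a_i$ is nonzero, and $B^Tq=0$. Hence
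$$
x_i=-B_i^Tq/\|q\|^2 .
$$
The right-hand side is a function of $B_i$ and $\mathcal J$. Apply Lemma 5.1 to each index $i$, each iteration and each draw. By (5.2), the probability that $\mathcal G$ holds and such a set is stored by iteration $t^*$ is at most $\delta/16$.

Outside these events, $\mathcal I\subseteq\mathcal J^*$. Because $A_{\mathcal J^*}$ has full column rank, $X^*=X_0$. ∎

The spark condition is nearly necessary when $\rho$ is close to one. If $s<n$ and $\mathrm{Spark}(A)\le s+1$, then two different sets of $s$ columns have the same span, and no method can distinguish them for any $r$.

### 5.3 Random directions and random signs

Suppose that the rows $x_i$, $i\in\mathcal I$, are independent of each other and of $E$, and have arbitrary fixed norms $d_i>0$. We consider two models, each with an effective number $r_*$ of measurement vectors.

- *Random directions.* Each $x_i/d_i$ is uniform on the unit sphere, and $r_*=r$. Gaussian rows with arbitrary variances reduce to this case by conditioning on their norms.
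- *Random signs.* The entries of $x_i$ have fixed magnitudes and independent uniform signs, and $r_*=\min_i\|x_i\|^2/\|x_i\|_\infty^2$.

**Lemma 5.4.** *In both models, $X_0$ is $(\rho,R)$-diffuse for every $\rho\in(0,1)$, with $R=(1-\rho^2)r_*/2$.*

*Proof.* If $\|x_i-v\|<\rho d_i$, then $v\ne0$ and
$$
2x_i^Tv>(1-\rho^2)d_i^2+\|v\|^2\ge2\sqrt{1-\rho^2}\,d_i\|v\| .
$$
For a fixed unit vector $u$ and $0<\theta<1$, we have $\mathbb P(x_i^Tu\ge\theta d_i)\le e^{-r_*\theta^2/2}$. This is the spherical cap bound [1, Lemma 2.2] in the first model and Hoeffding's inequality in the second. ∎

**Corollary 5.5.** *Let $A$ and $\mathcal I$ be arbitrary, let $X_0$ follow either model, and let $k=\lceil(1+\varepsilon)s\rceil\le n$. Suppose that*
$$
r_*\ \ge\ C\varepsilon^{-4}\log^2(2s/\varepsilon)\,\log(2n/\delta),
$$
*and run the algorithm with $\varepsilon/3$ in place of $\varepsilon$. Then $X^*$ has at most $k$ nonzero rows, and each of the following holds with probability at least $1-2\delta$.*

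1. *$\|A(X^*-X_0)\|\le C\varepsilon^{-1}\big(\|E\|+2^{-p}\max_id_i\big)$.*
2. *If $E=0$, $\mathrm{Spark}(A)>k+1$ and $2^p\ge C\sqrt s\,\max_id_i/(\varepsilon\kappa\min_id_i)$, then $X^*=X_0$.*
3. *If $E$ has i.i.d. normal entries of mean zero and variance $\sigma^2$, and $2^p\ge\max_id_i/\sigma$, then $\|A(X^*-X_0)\|^2\le C\varepsilon^{-2}\sigma^2sr$.*

*Proof.* Take $\rho=(1+\varepsilon/3)^{-1}$. Then $(1+\varepsilon/3)s/\rho\le k$ and $1-\rho^2\ge\varepsilon/4$. Lemma 5.4 gives $R\ge\varepsilon r_*/8\ge2R_0$. Parts 1 and 2 follow from Theorems 5.2 and 5.3.

For part 3, recall that a chi-squared variable with $\ell$ degrees of freedom exceeds $2\ell+3x$ with probability at most $e^{-x}$. Apply this to $\|P_{\mathcal J}E\|^2/\sigma^2$ with $x=|\mathcal J|\log(2n/\delta)$, and sum over all nonempty $\mathcal J$. Since $r\ge\log(2n/\delta)$, with probability at least $1-\delta$ we have $\|P_{\mathcal J}E\|^2\le5\sigma^2|\mathcal J|r$ for every $\mathcal J$. Hence $\nu^2\le5\sigma^2kr\le10\sigma^2sr$, and Theorem 5.2 applies. ∎

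For comparison, least squares on the true support has expected squared error $\sigma^2sr$ when $A_{\mathcal I}$ has full column rank.

The theorems apply beyond these two models. If $X_0$ is only approximately sparse and its rows are independent, the rows outside $\mathcal I$ can be included in $E$. Each random row may also be shifted by an arbitrary fixed vector of norm at most $Md_i$. The shifted matrix is $(\rho/(1+M),R)$-diffuse with scales $(1+M)d_i$, so for bounded $M$ the algorithm still needs only $O(s)$ rows.

### 5.4 Counter examples

**The $\ell_{1,2}$ and ReMBo methods have no such guarantee.** Take a matrix of full row rank with unit-norm columns such that
$$
a_1^Ta_2=1/2,\qquad a_3=a_1-a_2,\qquad a_4=(a_1+a_2)/\sqrt3 .
$$
Perturb the columns slightly on the unit sphere so that $\mathrm{Spark}(A)=m+1$. We can then still write $a_1-a_2=Av$ and $a_1+a_2=Av'$ with $\|v\|_1\le1.1$ and $\|v'\|_1\le1.9$. Let $\mathcal I$ be any support containing $1$ and $2$, and let the rows have random directions $\theta_i=x_i/d_i$.

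Suppose that an $\ell_1$ minimizer has nonzero first and second entries. Then there is a dual vector $y$ with $\|A^Ty\|_\infty\le1$ and $|a_1^Ty|=|a_2^Ty|=1$. One of the numbers $|(a_1\pm a_2)^Ty|$ equals $2$, which contradicts the bounds on $v$ and $v'$. So $\ell_1$ minimization fails to recover $X_0w$ for almost every $w$, however many trials ReMBo makes.

If $X_0$ minimizes the $\ell_{1,2}$ norm, there is a matrix $Y$ with $\|Y^Ta_j\|\le1$ for all $j$ and $Y^Ta_i=\theta_i$ on $\mathcal I$; see [2]. This forces $\|\theta_1-\theta_2\|\le1.1$, and hence $\theta_1^T\theta_2>1/3$. The probability of that event is at most $e^{-r/18}$. By contrast, Corollary 5.5 gives exact recovery on this matrix whenever $m\ge k+1$.

**Large rank cannot replace randomness.** Place $r$ copies of a hard instance $(A,x_0)$ from [13] in block-diagonal form. If $x_0$ has $s_0$ nonzeros, the resulting coefficient matrix has rank $r$ and $rs_0$ nonzero rows. Any accurate fit with at most $2rs_0$ rows uses at most $2s_0$ rows in some block, and so solves the original instance. Under the complexity assumption of [13], the conclusion of Theorem 5.2 with $k=2s$ is therefore unattainable for worst-case coefficients, even of large rank.

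**A logarithmic number of vectors is needed for the oracle rate.** Let $A=I$ and $x_i=\beta_i\theta_i$, where $\beta$ is $s$-sparse and the $\theta_i$ are independent random directions. Even if all the directions are revealed, one must still estimate an $s$-sparse normal mean. The minimax squared error for that problem has order $\sigma^2s\log(n/s)$ when $n/s$ is large [28]. A bound of order $\sigma^2sr$ thus requires $r$ to be at least of order $\log(n/s)$, whatever the running time.

### 5.5 Practical considerations

The algorithm needs only an upper bound on $s$ and a sufficiently large $p$. The conditioning of $A$ and the dynamic range of $X_0$ enter through $p$ alone, and only logarithmically. On the other hand, the constants in our bounds are large, and the number of iterations grows as $k\varepsilon^{-3}\log(n/\delta)$. We have not studied rounding errors or numerical performance.

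## 6 Conclusions

For worst-case coefficients, sparse recovery with an arbitrary matrix is intractable, and more measurement vectors do not change this. We have shown that random directions or random signs change it completely. With polylogarithmically many vectors, a polynomial-time algorithm comes within a factor $1+\varepsilon$ of the identifiability limit and attains the oracle prediction rate, for every matrix and every support. The geometric conditions required by $\ell_{1,2}$ minimization and ReMBo are therefore limitations of those methods, rather than of the MMV problem with random coefficients.

Two questions remain open. For fixed $\varepsilon$ and $s\le n^{1-\Omega(1)}$, our number of measurement vectors exceeds the lower bound of Section 5.4 by a factor of order $\log^2s$. This factor arises in Lemma 4.3, and we do not know whether it can be removed. It is also unknown whether polylogarithmically many vectors suffice for every matrix under the exact condition $\mathrm{Spark}(A)>s+1$.
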